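\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\var}{\varepsilon}
\newcommand{\Qb}{Q^{(\beta)}}
\newcommand{\hR}{\widehat R}

\title[The CR Nirenberg problem]{The CR Nirenberg Problem:\\ Compactness from the Highest Peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness theorem of Qiang--Tang--Wang for the CR Nirenberg problem, in every dimension and under weaker regularity assumptions. Their energy estimate and their one-point blow-up theorem follow from the same argument. Only the highest peak of a solution is examined, by means of Green's formula and one Pohozaev identity. Isolated simple blow-up points are not used. As in the original proof, the limit profile is identified by the Liouville theorem for the CR Yamabe equation.
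\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The Nirenberg problem asks which functions on the round sphere are scalar curvatures of conformal metrics. Degree-theoretic answers depend on a priori estimates, and these were obtained through blow-up analysis by Chang--Gursky--Yang \cite{CGY}, Schoen--Zhang \cite{SZ} and Y.Y. Li \cite{Li95}.

In the CR version of the problem one prescribes the Webster scalar curvature on the unit sphere $\Sp=\Sp^{2n+1}\subset\mathbb C^{n+1}$, $n\ge1$, within the conformal class of the standard contact form $\theta_0$. Put $Q=2n+2$ and $p=\frac{Q+2}{Q-2}$. The equation is
\begin{equation}\label{main}
L_{\theta_0}v:=-\Delta_{\theta_0}v+\frac{n^2}{4}v=\frac{n^2}{4}Rv^p,\quad v>0\quad\text{on }\Sp ,
\end{equation}
and solutions are understood to be of class $C^2$. The exponent is critical. For $R\equiv1$ the CR automorphisms generate an unbounded family of solutions \cite{JL88}, so any uniform bound must come from the shape of $R$. For perturbative existence results and early a priori estimates, see \cite{MU,PR}.

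Recently Qiang, Tang and Wang \cite{QTW} proved compactness for \eqref{main} in all dimensions when $R$ is flat of order $\beta\in(Q-2,Q)$ at its critical points. They used it in \cite{QTW2} to compute the degree. The purpose of this paper is to give a much shorter proof of that theorem and of the other two main results of \cite{QTW}.

We keep the conventions of \cite{QTW}. The Heisenberg group $\Hn$ consists of the points $\xi=(z,t)$, $z=x+\mathrm iy\in\mathbb C^n$, $t\in\mathbb R$, with
\begin{gather*}
(z,t)\circ(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\overline{z'}),\qquad \delta_\lambda(z,t)=(\lambda z,\lambda^2t),\\
|\xi|=(|z|^4+t^2)^{1/4},\qquad d(\xi,\eta)=|\eta^{-1}\circ\xi|.
\end{gather*}
Let $T=\partial_t$. The left- and right-invariant horizontal fields are
\[
X_j=\partial_{x_j}+2y_jT,\quad Y_j=\partial_{y_j}-2x_jT,\qquad
\overline X_j=\partial_{x_j}-2y_jT,\quad \overline Y_j=\partial_{y_j}+2x_jT .
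\]
We collect them in the arrays $Z=(X,Y)$ and $\overline Z=(\overline X,\overline Y)$, and write $Z^2=(Z_aZ_b)_{a,b}$, $\overline\nabla=(\overline Z,T)$, $\nabla_{\mathbb H}=\frac12Z$ and $\Delta_{\mathbb H}=\frac14\sum_aZ_a^2$. The standard bubble is
\[
\Lambda(z,t)=\big((1+|z|^2)^2+t^2\big)^{-n/2}.
\]
A Cayley chart centered at $P\in\Sp$ is a map
\[
F_P=U_P\circ\mathcal C\circ\delta_{1/2},\qquad
\mathcal C(z,t)=\Big(\frac{2z}{1+|z|^2-\mathrm it},\frac{1-|z|^2+\mathrm it}{1+|z|^2-\mathrm it}\Big),
\]
where $U_P$ is unitary and $U_P(0,\dots,0,1)=P$.

The next two definitions are taken from \cite{QTW}. On the sphere they are imposed on $R\circ F_P$ in a ball of fixed radius about $0$, with constants independent of the chart. Second derivatives are weak derivatives.

\begin{defn}\label{def:A}
For $\alpha\in(0,1)$, the class $\mathcal A_\alpha$ consists of the $C^1$ functions $R$ for which $R$, $ZR$, $Z^2R$, $TR$ are bounded and $TR$ is $\alpha$-H\"older continuous with respect to $d$. Its norm is the sum of the corresponding bounds.
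\end{defn}

\begin{defn}\label{def:flat}
Let $L>0$ and $C_*\ge1$. Condition $(*)'_2$ on an open set means that $|\nabla_{\mathbb H}^2R|+|TR|\le C_*L$ there. For $\beta>2$, condition $(*)'_\beta$ means that there is a function $\psi\ge0$, locally $C_*$-Lipschitz for $d$, with
\begin{gather}
C_*^{-1}L\psi^{\beta-1}\le|\nabla_{\mathbb H}R|+\psi|TR|\le C_*L\psi^{\beta-1},\label{flat1}\\
|\nabla^2_{\mathbb H}R|+|TR|\le C_*L\psi^{\beta-2}\ \text{ a.e.},\qquad
|\nabla_{\mathbb H}TR|\le C_*L\psi^{\beta-3}\ \text{ a.e. in }\{\psi>0\}.\label{flat2}
\end{gather}
\end{defn}

The main result is the following compactness theorem.

\begin{thm}\label{thm:compact}
Let $R\in C^1(\Sp)$ be positive, with $Z^2(R\circ F_P)$ bounded near $0$ for every $P\in\Sp$. Assume that for each critical point $P$ of $R$ there are $\beta\in(Q-2,Q)$ and a chart $F_P$ such that $\hR=R\circ F_P$ has the following properties.
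\begin{enumerate}[\rm(H1)]
\item $|Z^2\hR(\xi)|\le C|\xi|^{\beta-2}$ a.e. near $0$.
\item $\hR=R(P)+\Qb+W$ near $0$, where $\Qb\in C^1(\Hn\setminus\{0\})$, $\Qb\circ\delta_\lambda=\lambda^\beta\Qb$ for all $\lambda>0$, and
\[
|W||\xi|^{-\beta}+|\overline ZW||\xi|^{1-\beta}+|TW||\xi|^{2-\beta}\to0\quad\text{as }\xi\to0 .
\]
\item $|\overline Z\Qb|+|\xi||T\Qb|\ge c|\xi|^{\beta-1}$ for some $c>0$.
\item For every $\eta\in\Hn$,
\[
\Big(\int_{\Hn}(\overline\nabla\Qb)(\eta\circ\xi)\Lambda(\xi)^{p+1}\d\xi,\ \int_{\Hn}\Qb(\eta\circ\xi)\Lambda(\xi)^{p+1}\d\xi\Big)\ne0 .
\]
\end{enumerate}
Then for each $\var\in(0,1]$ there is $C=C(n,R,\var)$ such that, for all $\mu\in[\var,1]$, every solution $v$ of \eqref{main} with $R$ replaced by $R_\mu=\mu R+1-\mu$ satisfies
\[
C^{-1}\le v\le C\quad\text{on }\Sp .
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:compact} contains \cite[Theorem 1.3]{QTW}. That theorem assumes (H2)--(H4), with $2^n\Lambda$ in place of $\Lambda$, together with $R\in\mathcal A_\alpha$, local bounds for $ZTR$ off the critical set, and $(*)'_\beta$ near each critical point. At a critical point \eqref{flat1} forces $\psi(0)=0$. Hence $\psi\le C|\xi|$ nearby, and \eqref{flat2} gives (H1). The H\"older continuity of $TR$ and the bounds on $ZTR$ are not needed for Theorem \ref{thm:compact}.
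\end{rem}

For $\vartheta>0$ put $\Omega_\vartheta(R)=\{|\nabla_{\theta_0}R|<\vartheta\}\subset\Sp$. Flatness of order $Q-2$ already bounds the energy. The next statement is \cite[Theorem 1.5]{QTW}, with the additional estimate \eqref{supmass}.

\begin{thm}\label{thm:energy}
Let $R\in\mathcal A_\alpha(\Sp)$ be positive and satisfy $(*)'_{Q-2}$ in $\Omega_\vartheta(R)$. Then every solution of \eqref{main} satisfies
\begin{equation}\label{supmass}
\big(\max_{\Sp}v\big)\int_{\Sp}v^p\d\sigma\le C,
\end{equation}
and consequently $\int_\Sp vL_{\theta_0}v\d\sigma\le C$. Here $C$ depends only on $n$, $\alpha$, $\inf R$, $\|R\|_{\mathcal A_\alpha}$, $C_*$, $L$ and $\vartheta$.
\end{thm}

With more flatness, a blowing-up sequence consists of a single bubble. This is \cite[Theorem 1.6]{QTW}. For a CR diffeomorphism $\varphi$ of $\Sp$, let $T_\varphi v=|\det\mathrm d\varphi|^{1/(p+1)}\,v\circ\varphi$.

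\begin{thm}\label{thm:one}
Let $\{R_i\}$ be uniformly positive and bounded in $\mathcal A_\alpha(\Sp)$. Suppose that $R_i$ satisfies $(*)'_\beta$ in $\Omega_\vartheta(R_i)$, with $\beta>Q-2$ and $\vartheta,L,C_*$ independent of $i$. Let $v_i$ solve \eqref{main} with $R=R_i$, and let $v_i(P_i)=\max v_i$. Then, along a subsequence, either $\{v_i\}$ is bounded, or it blows up at exactly one point and there are CR diffeomorphisms $\varphi_i$ of $\Sp$ with
\begin{gather*}
\varphi_i(P_i)=P_i,\qquad |\det\mathrm d\varphi_i(P_i)|^{1/(p+1)}=R_i(P_i)^{-n/2}v_i(P_i)^{-1},\\
\|R_i(P_i)^{n/2}T_{\varphi_i}v_i-1\|_{C^0(\Sp)}\to0 .
\end{gather*}
\end{thm}

The proofs in \cite{QTW} follow the scheme of \cite{SZ,Li95}. One derives sharp estimates at isolated simple blow-up points, shows that isolated blow-up points are simple, selects all the peaks, proves that they stay apart, and finally reduces their number to one and then to zero. Each of these stages uses a Pohozaev identity or a further rescaling.

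We look at the highest peak only. Let $m$ be its height and $\ell\asymp m^{-1/n}$ its width. Suppose that the solution first exceeds a large multiple of the corresponding bubble at distance $\rho$ from the peak. Since $v\le m$ everywhere, this can happen only if the region beyond distance $\rho$ contributes at least $c(\ell/\rho)^{Q-2}$ to $v/m$ at the peak, through Green's formula. The Pohozaev identity bounds the same contribution by $C\ell^\beta$. As $\rho$ is at most the diameter of the sphere, no such $\rho$ exists when $\beta>Q-2$. The solution is then dominated by one bubble on the whole sphere, and the same identity contradicts (H4). When $\beta=Q-2$, the bound on the outer contribution is exactly \eqref{supmass}, so there is no need to count bubbles.

Three facts are quoted: Green's formula on the sphere, interior regularity for $\Delta_{\mathbb H}$, and the Liouville theorem (Theorem \ref{thm:liouville}). All three are also used in \cite{QTW}. The Liouville theorem concerns constant curvature only, and we apply it once, to a bounded solution. No lemma of \cite{QTW} is used. We also need no barrier functions, B\^ocher theorem, subcritical Liouville theorem or estimates for derivatives of $v$. On the other hand, we treat only the critical equation, whereas several intermediate results of \cite{QTW} also cover subcritical exponents.

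Several ingredients have earlier sources. The use of translation and dilation identities to reach (H4) is due to Y.Y. Li \cite{Li95}. Blow-up analysis and Pohozaev identities in integral form were developed by Jin--Li--Xiong \cite{JLX}. The radius up to which a bubble controls the solution appears in Druet \cite{Druet}. That a $\sup\times\inf$ inequality bounds the energy is an idea of Schoen; see \cite{CL,LZ}. The closest recent works that we know concern constant curvature. Ahmedou--Tang--Wang--Zhang \cite{ATWZ} also start from a global maximum in their study of the CR Yamabe problem, and continue with weighted means and a harmonic limit. Xu--Yang \cite[Section 3.1]{XY} control contact points with a multiple of the bubble by a lower bound on the mass, as we do in Lemma \ref{lem:alt}. Our contribution is to combine such a contact argument, on the whole sphere, with the single estimate of Lemma \ref{lem:poh}, and to show that this replaces the whole scheme described above.

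Section \ref{sec:pre} contains the Harnack inequality and the Pohozaev identity. Section \ref{sec:local} studies the highest peak, and Section \ref{sec:apriori} brings in the flatness of the curvature. The three theorems are proved in Section \ref{sec:proofs}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\br\xi=1+|\xi|$, so that $\Lambda\asymp\br\xi^{2-Q}$. Note that $Q-2=2n$, $p-1=2/n$ and $p+1=Q/n$.
\item $B_r(\xi)$ is the open $d$-ball, $B_r=B_r(0)$, and $\mathrm d\xi$ is Lebesgue measure on $\Hn$.
\item On $\Sp$ we use the surface measure $\mathrm d\sigma$, the distance $d_0(\zeta,\zeta')=(2|1-\zeta\cdot\overline{\zeta'}|)^{1/2}\le2$ and its open balls $\B(\zeta,\rho)$.
\item $c$ and $C$ are positive constants independent of the sequence index, and $a\asymp b$ means $cb\le a\le Cb$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Green's formula, the Cayley transform and bubbles}

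Both $d$ and $d_0$ satisfy the triangle inequality, and $\sigma(\B(\zeta,\rho))\le C\rho^Q$; see \cite{Cygan} and \cite[Section 5.1]{Rudin}. The Green function of $L_{\theta_0}$ is a multiple of $d_0^{2-Q}$ \cite{Geller}. Thus, for some $c_n>0$, every solution of \eqref{main} satisfies
\begin{equation}\label{green}
v(P)=c_n\int_\Sp d_0(P,\zeta)^{2-Q}R(\zeta)v(\zeta)^p\d\sigma(\zeta).
\end{equation}
Let $F=F_P$ and $H=\Lambda\circ\delta_{1/2}$, so that $H\le H(0)=1$. The formula for $\mathcal C$ gives
\begin{equation}\label{cayley}
d_0(F\xi,F\eta)=d(\xi,\eta)\big(H(\xi)H(\eta)\big)^{1/(2n)},\qquad F^*\mathrm d\sigma=\tfrac12H^{p+1}\d\xi .
\end{equation}
By conformal covariance \cite{JL87} and by \eqref{green}--\eqref{cayley}, the functions $\widehat v=H\,v\circ F$ and $\hR=R\circ F$ satisfy
\begin{equation}\label{chart}
-\Delta_{\mathbb H}\widehat v=\frac{n^2}4\hR\,\widehat v^{\,p},\qquad
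\widehat v(\xi)=\frac{c_n}2\int_{\Hn}d(\xi,\eta)^{2-Q}\hR(\eta)\widehat v(\eta)^p\d\eta .
\end{equation}
We put $G(\xi,\eta)=2c_n\,d(\xi,\eta)^{2-Q}$.

\begin{thm}[Liouville theorem]\label{thm:liouville}
Every positive $C^2$ solution of $-\Delta_{\mathbb H}u=n^2u^p$ in $\Hn$ has the form $u(\xi)=\lambda^n\Lambda(\delta_\lambda(a\circ\xi))$ with $\lambda>0$ and $a\in\Hn$. In particular, $u=\Lambda$ if $u\le u(0)=1$.
\end{thm}

Jerison--Lee \cite{JL88} proved this for finite energy. The general statement is due to Catino--Li--Monticelli--Roncoroni \cite{CLMR} for $n=1$. For $n\ge2$ it is proved in the independent preprints of J. Li \cite[Theorem 1.1]{JLi} and Li--Liu--Ma \cite{LLM}. Bounded solutions for $n=2$ had been classified by Flynn--V\'etois \cite{FV}. Positive continuous distributional solutions are smooth by interior regularity \cite{Folland}, so the theorem applies to them.

We also use the mean value inequality: if $g$ is continuous and $Zg\in L^\infty$, then
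\begin{equation}\label{mvt}
|g(\xi)-g(\eta)|\le Cd(\xi,\eta)\,\|Zg\|_{L^\infty(B_{4d(\xi,\eta)}(\eta))}.
\end{equation}
Indeed, $\eta$ is joined to $\xi$ by a horizontal segment followed by the horizontal lift of a square, of total length at most $3d(\xi,\eta)$. One integrates a mollification of $g$ along this path.

\subsection{A Harnack inequality for small mass}

Let $E\subset\Sp$ have positive measure and put $M=\sup_Ev$. Splitting the integral at distance $s$ from $P$ gives
\[
\int_Ed_0(P,\cdot)^{2-Q}v^p\le Cs^2M^p+s^{2-Q}\int_Ev^p .
\]
With the choice $s^Q=M^{-p}\int_Ev^p$ this becomes
\begin{equation}\label{interp}
\int_Ed_0(P,\cdot)^{2-Q}v^p\le CM\Big(M\int_Ev^p\Big)^{2/Q}.
\end{equation}

\begin{lem}\label{lem:harnack}
Let $v$ solve \eqref{main} with $0<R\le A_1$, and let $m=\max_\Sp v$. There are $\var_0,C>0$, depending only on $n$ and $A_1$, such that
\[
m\int_{\B(P,\rho)}v^p\le\var_0\quad\text{implies}\quad v(P)\le C\int_\Sp\max\{\rho,d_0(P,\cdot)\}^{2-Q}v^p .
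\]
\end{lem}

\begin{proof}
We use the usual weighted maximum (compare \cite{PQS}). Let $P'$ maximize $(\rho-d_0(P,\cdot))^{Q-2}v$ over $\{d_0(P,\cdot)\le\rho\}$, and put $2s=\rho-d_0(P,P')>0$. Then $\B(P',s)\subset\B(P,\rho)$ and $v\le2^{Q-2}v(P')$ on $\B(P',s)$. By \eqref{interp}, this ball contributes at most $C\var_0^{2/Q}v(P')$ to formula \eqref{green} for $v(P')$. Fix $\var_0$ so that this is at most $\frac12v(P')$. For $\zeta\notin\B(P',s)$ we have
\[
\max\{\rho,d_0(P,\zeta)\}\le\rho+d_0(P',\zeta)\le\frac{2\rho}s\,d_0(P',\zeta).
\]
Therefore
\[
\rho^{Q-2}v(P)\le(2s)^{Q-2}v(P')\le C\rho^{Q-2}\int_\Sp\max\{\rho,d_0(P,\cdot)\}^{2-Q}v^p.\qedhere
\]
\end{proof}

\subsection{The Pohozaev identity}

Let $\Xi=\sum_j(x_jX_j+y_jY_j)+2tT$ be the generator of the dilations, and put
\[
\X=\{\overline Z_1,\dots,\overline Z_{2n},T,\Xi\},\qquad\kappa_X=\operatorname{div}X\quad(X\in\X).
\]
Thus $\kappa_\Xi=Q$. The other fields generate left translations and have $\kappa_X=0$. Since $\overline X_j=X_j-4y_jT$ and $\overline Y_j=Y_j+4x_jT$,
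\begin{equation}\label{Xbound}
|Xg|\le C\big(\br\xi|Zg|+\br\xi^2|Tg|\big)\qquad(X\in\X).
\end{equation}
Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$, and let $\chi_r=\chi\circ\delta_{1/r}$.

The next lemma is a localized form of the identity of Garofalo--Lanconelli \cite{GL}. The usual boundary terms are replaced by the potential $h$ of the mass outside $B_r$.

\begin{lem}\label{lem:poh}
Let $u,K\in C^1(\Hn)$ be positive, put $f=Ku^p$, and suppose that $u=\int G(\cdot,\eta)f(\eta)\d\eta$. Assume that $r\ge1$, and that $K\le A$ and $u\le A\br\xi^{2-Q}$ in $B_r$. Let
\[
h=\int_{|\eta|\ge r}G(0,\eta)f(\eta)\d\eta .
\]
Then, for every $X\in\X$,
\[
\Big|\int\chi_r(XK)u^{p+1}+\kappa_Xh\int\chi_rf\Big|\le C(n,A)\Big(\frac hr+r^{-Q}\Big).
\]
\end{lem}

\begin{proof}
In $B_r$ we have $f\le C\br\xi^{-Q-2}$ and $Ku^{p+1}\le C\br\xi^{-2Q}$. Put $D=(p+1)X+\kappa_X$. By \eqref{Xbound}, $|X\chi_r|\le C$, and $X\chi_r$ vanishes in $B_{r/4}$. An integration by parts therefore gives
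\begin{equation}\label{ibp}
\int\chi_r(XK)u^{p+1}+O(r^{-Q})=\int X(\chi_rK)u^{p+1}=-\int\chi_rf\,Du .
\end{equation}
Let $G_\epsilon=2c_n(d^4+\epsilon)^{(2-Q)/4}$. Since $d(\xi,\eta)^4$ is a left-invariant polynomial, homogeneous of degree four,
\begin{equation}\label{Gbound}
G_\epsilon\le G,\qquad|Z_\xi G_\epsilon|\le Cd^{1-Q},\qquad|T_\xi G_\epsilon|\le Cd^{-Q},
\end{equation}
uniformly in $\epsilon\ge0$. The functions $u_\epsilon=\int G_\epsilon(\cdot,\eta)f(\eta)\d\eta$ may be differentiated under the integral sign, and they increase to $u$ as $\epsilon\downarrow0$. Moving $D$ onto $\chi_rf\in C^1_c$, we see that
\[
\int\chi_rf\,Du=\lim_{\epsilon\to0}\iint\chi_r(\xi)\,D_\xi G_\epsilon(\xi,\eta)\,f(\xi)f(\eta)\d\xi\d\eta .
\]
We split the double integral into $I_\epsilon^{\rm out}$, where $|\eta|\ge r$, and $I^{\rm in}_\epsilon$, where $|\eta|<r$.

If $|\xi|\le r/2$ and $|\eta|\ge r$, then $d(\xi,\eta)\asymp|\eta|$. By \eqref{Xbound}, \eqref{Gbound} and the triangle inequality,
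\[
|D_\xi G(\xi,\eta)-\kappa_XG(0,\eta)|\le C\frac{\br\xi}rG(0,\eta).
\]
Since $\int\br\xi\chi_rf\le C$, dominated convergence gives
\begin{equation}\label{out}
\lim_{\epsilon\to0}I^{\rm out}_\epsilon=\kappa_Xh\int\chi_rf+O(h/r).
\end{equation}

In the inner part we exchange $\xi$ and $\eta$ and average:
\[
2I^{\rm in}_\epsilon=\iint_{B_r\times B_r}\Big[\big(\chi_r(\xi)-\chi_r(\eta)\big)D_\xi G_\epsilon+\chi_r(\eta)(D_\xi+D_\eta)G_\epsilon\Big]f(\xi)f(\eta).
\]
Invariance and homogeneity of $d$ give $(X_\xi+X_\eta)d^4=(4\kappa_X/Q)d^4$. Hence
\[
(D_\xi+D_\eta)G_\epsilon=2\kappa_X\frac{\epsilon}{d^4+\epsilon}G_\epsilon ,
\]
and the second term contributes $o(1)$ as $\epsilon\to0$, by dominated convergence. In the first term, $|\chi_r(\xi)-\chi_r(\eta)|\le Cd/r$ and $|D_\xi G_\epsilon|\le Cr^2d^{-Q}$. This term vanishes unless one of the two points lies outside $B_{r/4}$, and at that point $f\le Cr^{-Q-2}$. Integrating first in that variable, we obtain
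\begin{equation}\label{in}
\limsup_{\epsilon\to0}|I_\epsilon^{\rm in}|\le Cr^{-Q-1}\int_{B_{2r}}|\xi|^{1-Q}\d\xi\int_{B_r}f\le Cr^{-Q}.
\end{equation}
The lemma follows from \eqref{ibp}, \eqref{out} and \eqref{in}.
\end{proof}

\section{Local analysis near the highest peak}\label{sec:local}

In this section and the next, $\{R_i\}\subset C^1(\Sp)$ is equicontinuous, $A_1^{-1}\le R_i\le A_1$, and $v_i$ solves \eqref{main} with $R=R_i$. We assume that
\[
m_i=v_i(P_i)=\max_\Sp v_i\to\infty,\qquad P_i\to P .
\]
Fix one chart $F=F_P$. Write $\hR_i=R_i\circ F$ and $P_i=F(\xi_i)$, so that $\xi_i\to0$. Define
\begin{gather*}
\ell_i=2R_i(P_i)^{-1/2}m_i^{-1/n},\qquad\Phi_i(\xi)=F(\xi_i\circ\delta_{\ell_i}\xi),\qquad H_i(\xi)=H(\xi_i\circ\delta_{\ell_i}\xi),\\
u_i=m_i^{-1}H_i\,v_i\circ\Phi_i,\qquad K_i=\frac{R_i\circ\Phi_i}{R_i(P_i)},\qquad f_i=K_iu_i^p .
\end{gather*}
Then $m_i^{-2}\asymp\ell_i^{Q-2}$ and $m_i^{-p-1}\asymp\ell_i^Q$. By \eqref{chart},
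\begin{equation}\label{rescaled}
-\Delta_{\mathbb H}u_i=n^2f_i,\qquad u_i=\int_{\Hn}G(\cdot,\eta)f_i(\eta)\d\eta,\qquad u_i\le1,\qquad u_i(0)\to1 .
\end{equation}
Also $K_i\to1$ and $H_i\to1$ locally uniformly. By \eqref{cayley}, for $\xi\in\Hn$ and measurable $E\subset\Hn$,
\begin{gather}
d_0(P_i,\Phi_i\xi)=\ell_i|\xi|\big(H(\xi_i)H_i(\xi)\big)^{1/(2n)}\le\ell_i|\xi|,\label{dist}\\
\int_EG(0,\eta)f_i(\eta)\d\eta\asymp m_i^{-1}\int_{\Phi_i(E)}d_0(P_i,\cdot)^{2-Q}v_i^p\d\sigma .\label{tail}
\end{gather}

\begin{lem}\label{lem:bubble}
We have $u_i\to\Lambda$ locally uniformly in $\Hn$.
\end{lem}

\begin{proof}
Let $N\ge1$ and $\xi,\xi'\in B_N$. For $|\eta|\ge2N$ we have $|G(\xi,\eta)-G(\xi',\eta)|\le Cd(\xi,\xi')G(0,\eta)$. Since $f_i\le C$, \eqref{rescaled} gives
\[
|u_i(\xi)-u_i(\xi')|\le C\int_{B_{2N}}|G(\xi,\eta)-G(\xi',\eta)|\d\eta+Cd(\xi,\xi')u_i(0).
\]
So $\{u_i\}$ is locally equicontinuous. Any subsequential limit $u$ satisfies $u\le u(0)=1$ and solves $-\Delta_{\mathbb H}u=n^2u^p$ in distributions. By Fatou's lemma, $u\ge\int G(\cdot,\eta)u(\eta)^p\d\eta>0$. Theorem \ref{thm:liouville} gives $u=\Lambda$.
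\end{proof}

We compare $v_i$ on the whole sphere with
\[
V_i=m_i\big(1+d_0(P_i,\cdot)/\ell_i\big)^{2-Q}.
\]
Summation over dyadic annuli gives
\begin{equation}\label{Vmass}
m_i\int_{\{d_0(P_i,\cdot)\ge N\ell_i\}}V_i^p\le C(1+N)^{-2}\qquad(N\ge0).
\end{equation}
By \eqref{dist} and $H_i\le1$, for any constant $A$ and any $\xi\in\Hn$,
\begin{equation}\label{transfer}
v_i\le AV_i\ \text{ at }\Phi_i(\xi)\quad\text{implies}\quad u_i(\xi)\le A\big(1+H(\xi_i)^{1/(2n)}|\xi|\big)^{2-Q}\le CA\br\xi^{2-Q}.
\end{equation}

\begin{lem}\label{lem:alt}
There is $A=A(n,A_1)$ such that, along a subsequence, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $v_i\le AV_i$ on $\Sp$.
\item There are $\rho_i\le2$ with $\rho_i/\ell_i\to\infty$ such that $v_i\le AV_i$ in $\B(P_i,\rho_i)$ and
\[
\theta_i:=m_i\rho_i^{Q-2}\int_{\Sp\setminus\B(P_i,\rho_i)}d_0(P_i,\cdot)^{2-Q}v_i^p\ge c>0 .
\]
\end{enumerate}
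\end{lem}

\begin{proof}
The constants $C_0,C_1,C_2$ below depend only on $n$ and $A_1$, and not on $A$. For fixed $N$ and large $i$, \eqref{dist} shows that $\B(P_i,N\ell_i)\subset\Phi_i(B_{2N})$. Hence, by Lemma \ref{lem:bubble},
\begin{equation}\label{core}
v_i\le C_0V_i\quad\text{in }\B(P_i,N\ell_i)\quad\text{for all large }i .
\end{equation}
Let $A>C_0$, and suppose that (a) fails for all large $i$. Let $P_i'$ be a point of $\{v_i\ge AV_i\}$ nearest to $P_i$, and put $\rho_i=d_0(P_i,P_i')$. Then $v_i\le AV_i$ in $\B(P_i,\rho_i)$, and $\rho_i/\ell_i\to\infty$ by \eqref{core}. By \eqref{Vmass} and \eqref{core},
\[
\limsup_{i\to\infty}m_i\int_{\B(P_i,\rho_i)}v_i^p\le C_1+CA^pN^{-2}
\]
for every $N$. So this upper limit is at most $C_1$.

Suppose that $\theta_i\to0$ along a subsequence. On $\B(P_i',\rho_i/2)$ we have $\rho_i/2\le d_0(P_i,\cdot)\le3\rho_i/2$. Treating separately the parts of this ball inside and outside $\B(P_i,\rho_i)$, we find
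\[
m_i\int_{\B(P_i',\rho_i/2)}v_i^p\le CA^p(\ell_i/\rho_i)^2+C\theta_i\to0 .
\]
Thus Lemma \ref{lem:harnack} applies to this ball. Since $\max\{\rho_i,d_0(P_i,\cdot)\}\le3\max\{\rho_i/2,d_0(P_i',\cdot)\}$, it gives, for large $i$,
\[
v_i(P_i')\le\frac{C(n,A_1)}{m_i\rho_i^{Q-2}}\Big(m_i\int_{\B(P_i,\rho_i)}v_i^p+\theta_i\Big)\le C_2V_i(P_i').
\]
If $A>\max\{C_0,C_2\}$, this contradicts the choice of $P_i'$. Hence $\liminf\theta_i>0$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

We keep the setting of Section \ref{sec:local}. The curvature enters through one hypothesis: there are $\gamma\in[2,Q)$, $r_0\in(0,1)$ and numbers $\omega_i\ge\ell_i^{\gamma-2}$ such that
\begin{equation}\label{hyp}
|Z^2\hR_i(\xi)|\le C\big(\omega_i+d(\xi,\xi_i)^{\gamma-2}\big)\quad\text{a.e. in }B_{4r_0}(\xi_i).
\end{equation}
For $X\in\X$ put
\[
J_i(X)=\int_{B_{r_0/\ell_i}}(XK_i)\Lambda^{p+1}\d\xi .
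\]
Since $\Lambda^{p+1}\asymp\br\xi^{-2Q}$ and $\gamma<Q$, the function $\br\xi^\gamma\Lambda^{p+1}$ is integrable. It is the majorant in the applications of dominated convergence below.

\begin{prop}\label{prop:key}
Assume \eqref{hyp}. Along a subsequence, the following statements hold.
\begin{enumerate}[\rm(i)]
\item $|Z\hR_i(\xi_i)|\le C\ell_i\omega_i$, and $|XK_i|\le C\ell_i^2\omega_i\br\xi^\gamma$ in $B_{r_0/\ell_i}$ for all $X\in\X$.
\item $J_i(X)=o(\ell_i^2\omega_i)$ for all $X\in\X\setminus\{\Xi\}$.
\item $m_i\int_\Sp v_i^p\le C(1+\omega_i\ell_i^{4-Q})$.
\item If $\omega_i\ell_i^{4-Q}\to0$, then $v_i\le AV_i$ on $\Sp$ and $J_i(\Xi)=o(\ell_i^2\omega_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the curvature.} By \eqref{hyp}, $|Z^2K_i|\le C\ell_i^2\omega_i\br\xi^{\gamma-2}$ in $B_{4r_0/\ell_i}$. The same bound holds for $TK_i=-\frac14[X_1,Y_1]K_i$. By \eqref{mvt}, in $B_{r_0/\ell_i}$ we have
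\begin{equation}\label{taylor}
|ZK_i(\xi)-ZK_i(0)|+|\overline ZK_i(\xi)-ZK_i(0)|\le C\ell_i^2\omega_i\br\xi^{\gamma-1}.
\end{equation}
Put $\var_i=|ZK_i(0)|+\ell_i^2\omega_i$, so that $\var_i\ge\ell_i^\gamma$. Then \eqref{Xbound} gives
\begin{equation}\label{major}
|XK_i|\le C\var_i\br\xi^\gamma\ \text{ in }B_{r_0/\ell_i},\qquad|J_i(X)|\le C\var_i\qquad(X\in\X).
\end{equation}

\emph{Step 2: the outer potential.} Apply Lemma \ref{lem:alt}. Put $r_i=r_0/\ell_i$ in case (a), and $r_i=\min\{\rho_i,r_0\}/\ell_i$ in case (b). In both cases $r_i\to\infty$, and $v_i\le AV_i$ in $\Phi_i(B_{r_i})$ by \eqref{dist}. So $u_i\le C\br\xi^{2-Q}$ in $B_{r_i}$ by \eqref{transfer}. By \eqref{tail},
\begin{equation}\label{hdef}
h_i:=\int_{|\eta|\ge r_i}G(0,\eta)f_i(\eta)\d\eta\asymp m_i^{-1}\int_{\Sp\setminus\Phi_i(B_{r_i})}d_0(P_i,\cdot)^{2-Q}v_i^p .
\end{equation}
In case (a), $\Phi_i(B_{r_i})$ contains a fixed neighborhood of $P$, and $v_i\le C/m_i$ outside it. Thus $h_i\le Cm_i^{-p-1}$. In case (b), $\Phi_i(B_{r_i})\subset\B(P_i,\rho_i)$ and $\rho_i\asymp r_i\ell_i$. Thus $h_i\ge cm_i^{-2}\rho_i^{2-Q}\theta_i$. This shows that
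\begin{equation}\label{hcases}
h_i\le C\ell_i^Q\ \text{ in case (a)},\qquad h_i\ge cr_i^{2-Q}\ge c\ell_i^{Q-2}\ \text{ in case (b)}.
\end{equation}
Moreover $r_i^{-Q}=o(\var_i)$ in case (a), because $\gamma<Q$, and $r_i^{-Q}=o(h_i)$ in case (b).

\emph{Step 3: the Pohozaev identity.} By Lemma \ref{lem:bubble}, \eqref{major} and dominated convergence,
\[
\int\chi_{r_i}(XK_i)u_i^{p+1}=J_i(X)+o(\var_i),\qquad\int\chi_{r_i}f_i\to M:=\int_{\Hn}\Lambda^p>0 .
\]
Lemma \ref{lem:poh} therefore gives
\begin{equation}\label{balance}
J_i(X)=-\kappa_XMh_i+o(h_i+\var_i)\qquad(X\in\X).
\end{equation}
Taking $X=\Xi$ and using \eqref{major}, we get $h_i\le C\var_i$. For the other fields $\kappa_X=0$, so \eqref{balance} now gives $J_i(X)=o(\var_i)$. On the other hand, \eqref{taylor} implies
\[
J_i(\overline Z_a)=Z_aK_i(0)\int_{B_{r_0/\ell_i}}\Lambda^{p+1}+O(\ell_i^2\omega_i).
\]
Hence $|ZK_i(0)|\le C\ell_i^2\omega_i+o(\var_i)$, that is, $\var_i\asymp\ell_i^2\omega_i$. Since $ZK_i(0)=\ell_iZ\hR_i(\xi_i)/R_i(P_i)$, this proves (i) and (ii). It also gives
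\begin{equation}\label{hbound}
h_i\le C\ell_i^2\omega_i .
\end{equation}

Using \eqref{Vmass} in $\Phi_i(B_{r_i})$, and \eqref{hdef} with $d_0\le2$ outside this set, we obtain $m_i\int_\Sp v_i^p\le C+Cm_i^2h_i$. So (iii) follows from \eqref{hbound}.

Finally, if $\omega_i\ell_i^{4-Q}\to0$, then \eqref{hbound} gives $h_i=o(\ell_i^{Q-2})$. By \eqref{hcases}, case (b) is impossible. Thus (a) holds and $h_i\le C\ell_i^Q=o(\var_i)$. Now \eqref{balance} gives $J_i(\Xi)=o(\var_i)$, which proves (iv).
\end{proof}

The identities for the translations locate the peak.

\begin{cor}\label{cor:locate}
Assume \eqref{hyp}, and suppose that
\begin{equation}\label{osc}
(T\hR_i)(\xi_i\circ\delta_{\ell_i}\xi)-T\hR_i(\xi_i)=o(\omega_i)\quad\text{for each fixed }\xi\in\Hn .
\end{equation}
If $s_i/\ell_i\to\infty$, then along a subsequence
\[
|Z\hR_i(\xi_i)|+s_i|T\hR_i(\xi_i)|=o(s_i\omega_i).
\]
In particular, if $\{Z^2\hR_i\}$ is bounded and $\{T\hR_i\}$ is equicontinuous near $0$, then $|Z\hR_i(\xi_i)|+|T\hR_i(\xi_i)|\to0$ along a subsequence.
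\end{cor}

\begin{proof}
The horizontal term is controlled by Proposition \ref{prop:key}(i). Condition \eqref{osc} says that $TK_i(\xi)-TK_i(0)=o(\ell_i^2\omega_i)$ for each $\xi$. By (i) and dominated convergence,
\[
J_i(T)=TK_i(0)\int_{\Hn}\Lambda^{p+1}+o(\ell_i^2\omega_i).
\]
So (ii) gives $TK_i(0)=o(\ell_i^2\omega_i)$, that is, $T\hR_i(\xi_i)=o(\omega_i)$. For the last assertion take $\gamma=2$ and $\omega_i=s_i=1$.
\end{proof}

The next lemma is needed only for Theorems \ref{thm:energy} and \ref{thm:one}.

\begin{lem}\label{lem:flat}
Suppose that $\{R_i\}$ is bounded in $\mathcal A_\alpha(\Sp)$ and that $R_i$ satisfies $(*)'_\beta$ in $\Omega_\vartheta(R_i)$, with $\beta\ge2$ and $\vartheta,L,C_*$ fixed. Let $2\le\gamma\le\beta$ and $\gamma<Q$. Then \eqref{hyp} holds along a subsequence with $\omega_i=\ell_i^{\gamma-2}$.
\end{lem}

\begin{proof}
For $\gamma=2$ this is the bound on $Z^2\hR_i$, so let $\gamma>2$. By Corollary \ref{cor:locate} we may assume that $Z\hR_i(\xi_i)\to0$. The functions $Z\hR_i$ are uniformly Lipschitz near $0$ by \eqref{mvt}. Hence $\Omega_\vartheta(R_i)$ contains a fixed neighborhood of $P$, and $(*)'_\beta$ holds for $\hR_i$ in a fixed ball about $0$. Let $\psi_i$ be the auxiliary function and put $s_i=\psi_i(\xi_i)$. For small $r_0$ we have $|\psi_i(\xi)-s_i|\le Cd(\xi,\xi_i)$ in $B_{4r_0}(\xi_i)$. By \eqref{flat2}, hypothesis \eqref{hyp} holds with
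\[
\omega_i=s_i^{\beta-2}+\ell_i^{\gamma-2}.
\]
It remains to show that $s_i^{\beta-2}=O(\ell_i^{\gamma-2})$. If not, then along a subsequence $\omega_i\asymp s_i^{\beta-2}$ and, as $\gamma\le\beta$, $s_i/\ell_i\to\infty$. For fixed $N$ we then have $\psi_i\asymp s_i$ in $B_{N\ell_i}(\xi_i)$. By \eqref{flat2} and \eqref{mvt}, the left side of \eqref{osc} is $O(\ell_is_i^{\beta-3})=o(\omega_i)$. Corollary \ref{cor:locate} gives $|Z\hR_i(\xi_i)|+s_i|T\hR_i(\xi_i)|=o(s_i^{\beta-1})$, which contradicts \eqref{flat1}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $v$ be a solution and $m=\max v$. Apply \eqref{green} at a maximum point, and \eqref{interp} with $E=\Sp$. This gives $m\int v^p\ge c$. Applying \eqref{green} again, we get $\min v\ge c\int v^p\ge c/m$. So it suffices to prove the upper bound.

Suppose that it fails. Then we are in the setting of Section \ref{sec:local}, with $R_i=R_{\mu_i}$ and $\mu_i\to\mu\in[\var,1]$. By the last assertion of Corollary \ref{cor:locate}, $P$ is a critical point of $R$. We use the chart in which (H1)--(H4) hold. By (H1), hypothesis \eqref{hyp} holds with
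\[
\gamma=\beta,\qquad\omega_i=s_i^{\beta-2},\qquad s_i=|\xi_i|+\ell_i .
\]
By (H2),
\begin{equation}\label{tangent}
s^{-\beta}\big(\hR\circ\delta_s-R(P)\big)\to\Qb\quad\text{in }C^1_{loc}(\Hn\setminus\{0\})\quad\text{as }s\to0 .
\end{equation}

\emph{Step 1: $|\xi_i|=O(\ell_i)$.} Otherwise, along a subsequence, $s_i/\ell_i\to\infty$ and $\delta_{1/s_i}\xi_i\to e$ with $|e|=1$. Then $\delta_{1/s_i}(\xi_i\circ\delta_{\ell_i}\xi)\to e$ for every fixed $\xi$. By \eqref{tangent},
\[
s_i^{1-\beta}Z\hR_i(\xi_i)\to\mu Z\Qb(e),\qquad s_i^{2-\beta}(T\hR_i)(\xi_i\circ\delta_{\ell_i}\xi)\to\mu T\Qb(e).
\]
The second limit does not depend on $\xi$, so \eqref{osc} holds. Corollary \ref{cor:locate} then shows that both limits vanish. Thus $e$ is a critical point of $\Qb$, contrary to (H3).

\emph{Step 2: contradiction with {\rm(H4)}.} We may now assume that $\delta_{1/\ell_i}\xi_i\to\eta=(a+\mathrm ib,\tau)$. Since $\omega_i\asymp\ell_i^{\beta-2}$ and $\beta>Q-2$, we have $\omega_i\ell_i^{4-Q}\to0$. Parts (ii) and (iv) of Proposition \ref{prop:key} give $J_i(X)=o(\ell_i^\beta)$ for all $X\in\X$. Put $q(\xi)=\Qb(\eta\circ\xi)$. By \eqref{tangent},
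\[
\ell_i^{-\beta}XK_i\to\frac{\mu}{R_\mu(P)}Xq\quad\text{pointwise in }\Hn\setminus\{\eta^{-1}\}.
\]
By part (i) and dominated convergence,
\begin{equation}\label{moments}
\int_{\Hn}(Xq)\Lambda^{p+1}=0\quad\text{for all }X\in\X .
\end{equation}
The chain rule and Euler's identity $\Xi\Qb=\beta\Qb$ give
\begin{gather*}
(\overline X_j\Qb)(\eta\circ\cdot)=\overline X_jq-4b_jTq,\qquad(\overline Y_j\Qb)(\eta\circ\cdot)=\overline Y_jq+4a_jTq,\\
(T\Qb)(\eta\circ\cdot)=Tq,\qquad\beta q=\Xi q+\sum_{j=1}^n\big(a_j\overline X_jq+b_j\overline Y_jq\big)+2\tau Tq .
\end{gather*}
By \eqref{moments}, all the integrals in (H4) vanish at $\eta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
If \eqref{supmass} fails, there are curvatures $R_i$ satisfying the hypotheses with common constants, and solutions $v_i$ with $m_i\int v_i^p\to\infty$. Then $m_i\to\infty$. Apply Lemma \ref{lem:flat} with $\gamma=\beta=Q-2$, so that $\omega_i\ell_i^{4-Q}=1$. By Proposition \ref{prop:key}(iii), $m_i\int v_i^p$ is bounded along a subsequence, a contradiction. The energy bound follows, because
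\[
\int_\Sp vL_{\theta_0}v=\frac{n^2}4\int_\Sp Rv^{p+1}\le C\big(\max_\Sp v\big)\int_\Sp v^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We may assume that $m_i\to\infty$ and $P_i\to P$. Choose $\gamma\in(Q-2,Q)$ with $\gamma\le\beta$. Lemma \ref{lem:flat} and Proposition \ref{prop:key}(iv) give $v_i\le AV_i$ on $\Sp$ along a subsequence. In particular, $P$ is the only blow-up point. By \eqref{transfer}, $u_i\le C\br\xi^{2-Q}$ in all of $\Hn$.

Let $\varphi_i$ be the CR automorphism of $\Sp$ determined by $\varphi_i(F(\xi_i\circ\delta_2\xi))=\Phi_i(\xi)$. It is conjugate to $\delta_{\ell_i/2}$ and fixes $P_i$, and
\[
|\det\mathrm d\varphi_i(P_i)|^{1/(p+1)}=(\ell_i/2)^n=R_i(P_i)^{-n/2}m_i^{-1}.
\]
Put $w_i=R_i(P_i)^{n/2}T_{\varphi_i}v_i$. By \eqref{cayley},
\[
w_i\big(F(\xi_i\circ\delta_2\xi)\big)=\frac{u_i(\xi)}{\Lambda\big((\delta_{1/2}\xi_i)\circ\xi\big)} .
\]
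Hence $w_i\le C$, and $w_i\to1$ pointwise on $F(\Hn)$ by Lemma \ref{lem:bubble}. By conformal covariance, $w_i$ solves \eqref{main} with the curvature $\widetilde R_i=R_i\circ\varphi_i/R_i(P_i)$, which is bounded and tends to $1$ on $F(\Hn)$. So $g_i=\widetilde R_iw_i^p-1$ is bounded and tends to $0$ in $L^1(\Sp)$. Subtract \eqref{green} for the solution $1$ of curvature $1$ from \eqref{green} for $w_i$. For every $s>0$ we obtain
\[
\|w_i-1\|_{C^0(\Sp)}\le Cs^2+Cs^{2-Q}\|g_i\|_{L^1(\Sp)} .
\]
Letting $i\to\infty$ and then $s\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATWZ} M. Ahmedou, Z. Tang, H. Wang, B. Zhang, \emph{Compactness of solutions to the CR Yamabe problem}, arXiv:2612.32207.

\bibitem{CLMR} G. Catino, Y.Y. Li, D.D. Monticelli, A. Roncoroni, \emph{A Liouville theorem in the Heisenberg group}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1705.

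\bibitem{CGY} S.-Y.A. Chang, M.J. Gursky, P.C. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

\bibitem{CL} C.-C. Chen, C.-S. Lin, \emph{Estimates of the conformal scalar curvature equation via the method of moving planes}, Comm. Pure Appl. Math. 50 (1997), 971--1017.

\bibitem{Cygan} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. 83 (1981), 69--70.

\bibitem{Druet} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004), 1143--1191.

\bibitem{FV} J. Flynn, J. V\'etois, \emph{Liouville-type results for the CR Yamabe equation in the Heisenberg group}, preprint (2023).

\bibitem{Folland} G.B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem{GL} N. Garofalo, E. Lanconelli, \emph{Existence and nonexistence results for semilinear equations on the Heisenberg group}, Indiana Univ. Math. J. 41 (1992), 71--98.

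\bibitem{Geller} D. Geller, \emph{The Laplacian and the Kohn Laplacian for the sphere}, J. Differential Geom. 15 (1980), 417--435.

\bibitem{JL87} D. Jerison, J.M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. 25 (1987), 167--197.

\bibitem{JL88} D. Jerison, J.M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem{JLX} T. Jin, Y.Y. Li, J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

\bibitem{JLi} J. Li, \emph{Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group}, arXiv:2608.10642.

\bibitem{LLM} J.-H. Li, Y.-L. Liu, X.-N. Ma, preprint (2026), as cited in \cite{JLi,QTW}.

\bibitem{Li95} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.

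\bibitem{LZ} Y.Y. Li, L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003), 27--87.

\bibitem{MU} A. Malchiodi, F. Uguzzoni, \emph{A perturbation result for the Webster scalar curvature problem on the CR sphere}, J. Math. Pures Appl. 81 (2002), 983--997.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{PR} J. Prajapat, M. Ramaswamy, \emph{A priori estimates for solutions of ``sub-critical'' equations on CR sphere}, Adv. Nonlinear Stud. 3 (2003).

\bibitem{QTW} J. Qiang, Z. Tang, H. Wang, \emph{The CR Nirenberg problem, Part I: Blow-up analysis and compactness}, arXiv:2610.14797.

\bibitem{QTW2} J. Qiang, Z. Tang, H. Wang, \emph{The CR Nirenberg problem, Part II: Existence and topological degree}, arXiv:2610.15597.

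\bibitem{Rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

\bibitem{SZ} R. Schoen, D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{XY} M. Xu, H. Yang, \emph{Isolated singularities of the CR Yamabe equation on the Heisenberg group}, arXiv:2612.23973.

\end{thebibliography}

\end{document}
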